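\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{\bf Closed ranges of operators on $\ell_p$ without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\begin{document}
\maketitle

\begin{abstract}
We study the Banach spaces which are isomorphic at the same time to a subspace and
to a quotient of $\ell_p$, that is, the closed ranges of operators on $\ell_p$.
For every $1<p<\infty$, $p\neq 2$, we show that such a space can fail the
approximation property, and even the compact approximation property. A second
example has an unconditional finite dimensional decomposition but no local
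unconditional structure. For $p<2$ both are built from sums
$\ell_p\otimes H+H\otimes\ell_p$, which we prove to be closed for a class of
subspaces $H$ that need not be complemented.
\end{abstract}

\section{Introduction}

Let $1<p<\infty$, $p\neq2$, and let $T$ be a bounded operator on $\ell_p$ whose
range $X$ is closed. Then $X$ is a subspace of $\ell_p$ and is isomorphic to a
quotient of $\ell_p$. Conversely, a space which is isomorphic both to a subspace and
to a quotient of $\ell_p$ is isomorphic to the range of such an operator. We call
these spaces the \emph{closed ranges of $\ell_p$}. When $T$ is a projection of
infinite rank, $X$ is isomorphic to $\ell_p$ by Pe\l czy\'nski's theorem \cite{P}.

Recall that $X$ has the \emph{approximation property} if its identity is a limit,
uniformly on compact sets, of finite rank operators. If compact operators are allowed
one gets the weaker \emph{compact approximation property}. Following Enflo \cite{E},
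subspaces of $\ell_p$ without these properties were found by Davie \cite{Da} and Figiel for $p>2$
and by Szankowski \cite{Sz} for $p<2$. By duality there are also quotients of
$\ell_p$ without them. The problem treated here is whether the two conditions
together, subspace and quotient, force the approximation property. This is the least
that one could hope for. The most that one could hope for is that every infinite
dimensional closed range is isomorphic to $\ell_p$.

Subspaces, quotients and complemented subspaces of $L_p$ spaces were characterized
through operator ideals by Kwapie\'n \cite{Kw}. The interplay between the first two
classes was studied by Johnson and Zippin \cite{JZ} and by Johnson and Odell
\cite{JO}. At the endpoints one of the two conditions is superfluous: every separable
space is a quotient of $\ell_1$, and every quotient of $c_0$ embeds into $c_0$ \cite{JZ}.
For $1<p<\infty$, $p\neq2$, a closed range need not be complemented \cite{R},
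\cite{BDGJN}, but in those examples it is again isomorphic to $\ell_p$.
The closest work to ours is that of Cai and Sun \cite{CS}. For $p>2$ they construct
a quotient of $\ell_p$ by a copy of $\ell_p$ without the approximation property, and
hence, for $p<2$, a surjection of $\ell_p$ onto $\ell_p$ whose kernel lacks it. The
first statement concerns a quotient and the second a subspace. We know of no
example in the literature of an infinite dimensional space that is both and is not isomorphic
to $\ell_p$.

Our main result answers the problem in the negative for all exponents.

\begin{theorem}\label{T1}
Let $1<p<\infty$, $p\neq2$. There is a bounded operator $T$ on $\ell_p$ whose range
is closed and fails the compact approximation property. Moreover, $T$ can be chosen
so that $\ker T$ is isomorphic to $\ell_p$ if $p<2$, and so that $\ell_p/T(\ell_p)$
is isomorphic to $\ell_p$ if $p>2$.
\end{theorem}

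In particular, for $p<2$ a quotient of $\ell_p$ by a copy of $\ell_p$ can fail the
approximation property and still embed into $\ell_p$.

Closed ranges which do have the approximation property can be far from $\ell_p$ as
well. To say how, we need a definition due to Gordon and Lewis \cite{GL}. For a finite
dimensional space $X$, let $\chi(X)$ be the infimum of the numbers $\lambda$ for which
there are finitely many $u_j\in X$, $v_j\in X^*$ with
\begin{equation}\label{lust}
z=\sum_j v_j(z)\,u_j,\qquad \sum_j|v_j(z)|\,|\xi(u_j)|\le\lambda\|z\|\,\|\xi\|,
\qquad z\in X,\ \xi\in X^*.
\end{equation}
Clearly $\chi(X)=\chi(X^*)$, and $\chi(X)$ is at most the Banach--Mazur distance
$d_X$ from $X$ to a Hilbert space. If a space has \emph{local unconditional
structure} in the sense of \cite{GL}, then $\chi$ is bounded on its $1$-complemented
finite dimensional subspaces. Every space isomorphic to a complemented subspace of a
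Banach lattice has local unconditional structure (see \cite[Chapter 17]{DJT}).

\begin{theorem}\label{T2}
Let $1<p<\infty$, $p\neq2$, and $\theta=|1/p-1/2|$. There are a constant $C$ and
spaces $X_n$ of finite dimensions $N_n\to\infty$, each $C$-isomorphic to a subspace
and to a quotient of $\ell_p$, such that
$$
C^{-1}N_n^{\theta/2}\le\chi(X_n)\le d_{X_n}\le C N_n^{\theta/2}.
$$
Consequently $(\sum_n X_n)_{\ell_p}$ is a closed range of $\ell_p$ with an
unconditional finite dimensional decomposition and without local unconditional
structure.
\end{theorem}

By duality it is enough to work with $p<2$. Given a space $H$ of vectors, we consider
the matrices which are the sum of a matrix with rows in $H$ and a matrix with
columns in $H$. The central point is that the $p$-norm of the sum controls the
$p$-norms of suitably chosen summands, with no assumption that $H$ is well complemented.
This is an analogue over the reals of the robust testability of tensor products of
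codes \cite{BS}, \cite{DSW}. Its proof uses a truncation in the spirit of Kadec and
Pe\l czy\'nski \cite{KP}. For Theorem \ref{T2}, $H$ is one random subspace of
Kashin type \cite{Ka}. For Theorem \ref{T1}, we link a sequence of such subspaces by
Davie's random partitions and apply Enflo's method of averaged traces
(see \cite[Section 2.d]{LiT}). The chain of trace comparisons in that method has to
pass through vectors which are not in our space. We close it by using each of the two
variables to remove the error term left by the other.

The sum of the row and column spaces is studied in Section \ref{S2}. Theorem \ref{T2} is proved in
Section \ref{S3} and Theorem \ref{T1} in Section \ref{S4}. These two sections are independent of each other.

Scalars are real; the complex versions follow by complexification. From now on
$$
1<p<2,\qquad \frac1p+\frac1q=1,\qquad \theta=\frac1p-\frac12=\frac12-\frac1q ,
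$$
and $\gamma$ is the $L_q$ norm of a standard Gaussian variable. We write $C$ for
positive quantities that depend only on $p$.

\section{Closed sums}\label{S2}

Let $L_2^d$ be the space of functions on a set of $d$ points carrying the uniform
probability $\mu$, and let $P_A$ be the orthogonal projection onto a subspace $A$.
We say that $A$ is \emph{$(K,\ep)$-flat} if
\begin{equation}\label{flat}
\|P_Af\|_2\le K\|f\|_p+\ep\|f\|_2,\qquad f\in L_2^d .
\end{equation}
If $\ep\le1/2$ this implies
\begin{equation}\label{kashin}
\|a\|_2\le 2K\|a\|_p,\qquad a\in A .
\end{equation}

Flat subspaces will come from two standard facts. Let $\Gamma$ be a $d\times k$ matrix,
$k\le d$, with independent standard Gaussian entries, and let $|\cdot|$ be the
unnormalized Euclidean norm.
\begin{itemize}
\item[(G1)] (Chevet's inequality, \cite[Theorem 3.20]{LeT}.) If $\nu$ is a norm on
$\R^d$ with $\nu\le L|\cdot|$ and $G$ is a standard Gaussian vector of $\R^d$, then
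$\E\sup_{|a|=1}\nu(\Gamma a)\le\E\,\nu(G)+L\sqrt k$.
\item[(G2)] (\cite[Theorem II.13]{DS}.) With probability at least $1-2e^{-t^2/2}$,
the $k$ singular values of $\Gamma$ lie between $\sqrt d-\sqrt k-t$ and
$\sqrt d+\sqrt k+t$.
\end{itemize}
The next lemma is of a familiar kind. What matters for us is that $K$ does not depend on $\delta$.

\begin{lemma}\label{L1}
Let $K=4(\gamma+1)$ and $0<\delta\le1/16$. There is $\beta>0$ such that, if $d$ is
large enough and $k=\delta d$ is an integer, then $L_2^d$ has a
$(K,K\sqrt\delta)$-flat subspace $A$ of dimension $k$ satisfying
\begin{equation}\label{rip}
\|P_Af\|_2\ge\frac{\sqrt\delta}{4}\,\|f\|_2
\qquad\text{whenever }\ \mu(\operatorname{supp}f)\le\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the range of $\Gamma$. By (G2) with $t=\sqrt d/4$, with probability tending
to $1$ the singular values of $\Gamma$ lie in $[\sqrt d/2,\,2\sqrt d]$. Consider the norm
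$$
\nu(f)=\inf\{\|f_1\|_q+\delta^{-1/2}\|f_2\|_2:\ f=f_1+f_2\}.
$$
We have $\nu\le k^{-1/2}|\cdot|$ and $\E\,\nu(G)\le\gamma$. By (G1) and Markov's
inequality, with probability at least $1/2$ we have $\nu(\Gamma a)\le2(\gamma+1)|a|$
for all $a$. When both events occur, $\dim A=k$ and $\nu(h)\le K\|h\|_2$ for $h\in A$. Since
$$
|\langle f,h\rangle|\le\nu(h)\max\bigl(\|f\|_p,\sqrt\delta\,\|f\|_2\bigr),
$$
the subspace $A$ is then $(K,K\sqrt\delta)$-flat.

Choose $0<\beta\le\delta/16$ with $\beta\log(e/\beta)\le\delta/64$. For a fixed set of
$\lfloor\beta d\rfloor$ points, (G2) with $t=\sqrt k/4$ shows that
$|\Gamma^{\mathsf T}f|\ge\frac12\sqrt k\,|f|$ for all $f$ supported in that set, except with
probability at most $2e^{-k/32}$. There are at most $(e/\beta)^{\beta d}\le e^{k/64}$ such
sets, so with probability tending to $1$ this holds for all of them. As
$|\Gamma^{\mathsf T}f|=|\Gamma^{\mathsf T}P_Af|\le2\sqrt d\,|P_Af|$, we get \eqref{rip}.
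For large $d$ the three events have a common point.
\end{proof}

We now describe the setting shared by our two examples. The index $n$ runs over an
interval of integers, which may be a single point; objects whose index is outside the
interval are empty or zero. Let $\Omega$ be the disjoint union of nonempty finite sets
$\Omega_n$, with the measure $\mu$ whose restriction to each $\Omega_n$ is the uniform
probability. We are given
\begin{itemize}
\item $(K,\ep)$-flat subspaces $A_n\subset L_2(\Omega_n)$, with $K$ as in Lemma
\ref{L1} and $\ep\le1/2$;
\item mutually orthogonal subspaces $H_n\subset A_n\oplus A_{n+1}$.
\end{itemize}
Let $\cF$ be the space of finitely supported functions on $\Omega$ and let
$H\subset\cF$ be the linear span of the $H_n$. Let $P_n$ be the orthogonal projection
onto $H_n$ and let $P=\sum_nP_n$, which maps $\cF$ onto $H$. Set
$$
\cR=\cF\otimes H,\qquad \cC=H\otimes\cF,\qquad Y_0=\cR+\cC .
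$$
Thus $\cR$ consists of the finitely supported functions $r$ on $\Omega\times\Omega$
whose rows $r(s,\cdot)$ are in $H$, and $\cC$ of those whose columns are in $H$.
We denote by $Y$ the closure of $Y_0$ in $L_p(\Omega\times\Omega)$. It is isometric
to a subspace of $\ell_p$. For an operator $S$ on $\cF$, we write $S^{(1)}$ and $S^{(2)}$ for its action in
the first and in the second variable.

Write $f^n=f1_{\Omega_n}$ for $f\in\cF$ and $z^{n,m}=z1_{\Omega_n\times\Omega_m}$ for
$z\in\cF\otimes\cF$, and put
$$
\|z\|_*=\Bigl(\sum_{n,m}\|z^{n,m}\|_2^p\Bigr)^{1/p}.
$$
Each block has measure one and meets the supports of at most two of the $H_n$. Hence
\begin{equation}\label{upper}
\Bigl\|\sum_nh_n\Bigr\|_p\le2\Bigl(\sum_n\|h_n\|_2^p\Bigr)^{1/p},\qquad h_n\in H_n .
\end{equation}
If $h\in H$ then $h^n\in A_n$, so \eqref{kashin} gives
\begin{equation}\label{lower}
\|P_nh\|_2\le2K\bigl(\|h^n\|_p+\|h^{n+1}\|_p\bigr),\qquad h\in H .
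\end{equation}
Finally, $P_n=P_n(P_{A_n}+P_{A_{n+1}})$. By \eqref{flat} and \eqref{upper},
$$
\|Pf\|_p\le4K\|f\|_p+4\ep\Bigl(\sum_m\|f^m\|_2^p\Bigr)^{1/p},\qquad f\in\cF .
$$
Apply this to the rows of $z$, take the $L_p$ norm in the first variable and use
$\|\cdot\|_p\le\|\cdot\|_2$ on each $\Omega_n$. The result is
\begin{equation}\label{proj}
\|P^{(2)}z\|_p\le4K\|z\|_p+4\ep\|z\|_*,\qquad z\in\cF\otimes\cF .
\end{equation}

The following lemma says that the exceptionally large rows of an element of $\cR$
cannot be cancelled by an element of $\cC$.

\begin{lemma}\label{L2}
Let $z=r+c$ with $r\in\cR$, $c\in\cC$, and let $M\ge1$. There is $r'\in\cR$ with
$$
\|r'\|_*\le8KM\|r\|_p,\qquad
\|r-r'\|_p\le8K\|z\|_p+16K^2M^{-p\theta}\|c\|_p .
$$
The same holds with the roles of rows and columns exchanged.
\end{lemma}

\begin{proof}
Put $r_m=P_m^{(2)}r$, so that $r=\sum_mr_m$. Let $\rho_m(s)=\|r_m(s,\cdot)\|_2$ and
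$\alpha_{n,m}=\|\rho_m1_{\Omega_n}\|_p$. By \eqref{lower}, for $J\subset\Omega_n$,
\begin{equation}\label{local}
\|\rho_m1_J\|_p\le2K\bigl(\|r1_{J\times\Omega_m}\|_p+\|r1_{J\times\Omega_{m+1}}\|_p\bigr).
\end{equation}
Taking $J=\Omega_n$ we find $(\sum_{n,m}\alpha_{n,m}^p)^{1/p}\le4K\|r\|_p$. The sets
$$
J_{n,m}=\{s\in\Omega_n:\ \rho_m(s)>M\alpha_{n,m}\}
$$
have measure at most $M^{-p}$. Define
$$
r'(s,t)=\sum_{n,m}1_{\Omega_n\setminus J_{n,m}}(s)\,r_m(s,t).
$$
Then $r'\in\cR$ and $\|(r')^{n,m}\|_2\le M(\alpha_{n,m-1}+\alpha_{n,m})$, which gives
the first inequality.

For each $t$ the function $c(\cdot,t)1_{\Omega_n}$ is in $A_n$. By H\"older's inequality
and \eqref{kashin},
$$
\|c(\cdot,t)1_{J_{n,m}}\|_p\le\mu(J_{n,m})^{\theta}\,\|c(\cdot,t)1_{\Omega_n}\|_2
\le2KM^{-p\theta}\|c(\cdot,t)1_{\Omega_n}\|_p .
$$
Since $r=z-c$, it follows that for every $j$
$$
\|r1_{J_{n,m}\times\Omega_j}\|_p\le\|z^{n,j}\|_p+2KM^{-p\theta}\|c^{n,j}\|_p .
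$$
Using \eqref{upper} on each row and then \eqref{local}, we conclude that
$$
\|r-r'\|_p\le2\Bigl(\sum_{n,m}\|\rho_m1_{J_{n,m}}\|_p^p\Bigr)^{1/p}
\le8K\bigl(\|z\|_p+2KM^{-p\theta}\|c\|_p\bigr).
$$
\end{proof}

\begin{lemma}\label{L3}
There is $\ep_0\in(0,1/2]$, depending only on $p$, such that if $\ep\le\ep_0$ then every
$z\in Y_0$ can be written as $z=r+c$ with $r\in\cR$, $c\in\cC$ and
$$
\|r\|_p+\|c\|_p\le400K^2\|z\|_p .
$$
In this case $Y=\overline{\cR}+\overline{\cC}$, and $Y$ is $C$-isomorphic to a quotient of $\ell_p$.
\end{lemma}

\begin{proof}
Let $\sigma(z)$ be the infimum of $\|r\|_p+\|c\|_p$ over all decompositions $z=r+c$ with
$r\in\cR$, $c\in\cC$. It is a norm on $Y_0$. Take a decomposition with
$\Sigma:=\|r\|_p+\|c\|_p\le2\sigma(z)$, let $r'$ and $c'$ be given by Lemma \ref{L2}, and
set $z'=r'+c'$. Then
$$
e:=\|r-r'\|_p+\|c-c'\|_p\le16K\|z\|_p+16K^2M^{-p\theta}\,\Sigma ,
$$
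$$
\|z'\|_p\le\|z\|_p+e,\qquad\|z'\|_*\le8KM\,\Sigma .
$$
We decompose $z'$ afresh. The function $P^{(2)}z'$ is in $\cR$, and
$z'-P^{(2)}z'=c'-P^{(2)}c'$ is in $\cC$. So, by \eqref{proj},
$$
\sigma(z')\le\|z'\|_p+2\|P^{(2)}z'\|_p\le9K\|z'\|_p+8\ep\|z'\|_* .
$$
Therefore
$$
\sigma(z)\le e+\sigma(z')\le169K^2\|z\|_p+\bigl(160K^3M^{-p\theta}+64KM\ep\bigr)\Sigma .
$$
Choose first $M$ and then $\ep_0$ so that the last bracket is at most $1/4$ for
$\ep\le\ep_0$. Then $\sigma(z)\le338K^2\|z\|_p$, which proves the first assertion.

Any $z\in Y$ is the sum of a series in $Y_0$ whose terms have norms adding up to at most
$2\|z\|_p$. Decomposing each term, we see that addition maps
$\overline{\cR}\oplus_p\overline{\cC}$ onto $Y$, and that $z$ has a preimage of norm at most
$C\|z\|_p$. By \eqref{upper} and \eqref{lower},
$$
\frac12\|r\|_p\le\Bigl(\sum_m\int\|P_m(r(s,\cdot))\|_2^p\,d\mu(s)\Bigr)^{1/p}\le4K\|r\|_p,
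\qquad r\in\cR .
$$
Thus $\overline{\cR}$, and likewise $\overline{\cC}$, is $8K$-isomorphic to an
$\ell_p$-sum of finite dimensional Hilbert spaces. By Khintchine's inequality such a sum
is $C$-isomorphic to a $C$-complemented subspace of $\ell_p$. This completes the proof.
\end{proof}

We fix once and for all an integer $N$ so large that $\delta=3\cdot2^{-N}$ satisfies
$\delta\le1/16$ and $K\sqrt\delta\le\ep_0$. Then $\delta$, and the number $\beta$ of Lemma
\ref{L1}, depend only on $p$.

\section{The finite dimensional case}\label{S3}

Here $\Omega$ is a single block of $d$ points, where $d$ is a large power of $2$, and $H=A$ is
the subspace of dimension $k=\delta d$ given by Lemma \ref{L1}. So $P=P_A$ and
$$
Y=L_2^d\otimes A+A\otimes L_2^d,\qquad\delta d^2\le\dim Y\le d^2 ,
$$
with the norm of $L_p(\Omega\times\Omega)$. By Lemma \ref{L3}, $Y$ is $C$-isomorphic to a
quotient of $\ell_p$. For a function $z$ on $\Omega\times\Omega$ we write
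$$
\rho_z(s)=\|z(s,\cdot)\|_2,\qquad\kappa_z(t)=\|z(\cdot,t)\|_2 .
$$
If $r\in\cR$, then \eqref{kashin} gives
\begin{equation}\label{rows}
\|\rho_r\|_p\le2K\|r\|_p ,
\end{equation}
and so $\|r\|_2=\|\rho_r\|_2\le d^{\theta}\|\rho_r\|_p\le2Kd^\theta\|r\|_p$. The same bound holds in
$\cC$. By Lemma \ref{L3}, $\|z\|_p\le\|z\|_2\le Cd^\theta\|z\|_p$ on $Y$, whence
\begin{equation}\label{dist}
d_Y\le Cd^{\theta}.
\end{equation}

To bound $\chi(Y)$ from below we shall compute the trace of
$$
\Pi=(\Id-P^{(1)})P^{(2)},
$$
the orthogonal projection onto $A^\perp\otimes A\subset Y$. The next lemma estimates the
contribution of one term of a representation \eqref{lust}.

\begin{lemma}\label{L4}
Let $u,v$ be functions on $\Omega\times\Omega$, and put $x=P^{(2)}v$, $y=P^{(1)}v$,
$b=\Pi u$. Then
$$
|\langle b,v\rangle|\le C\int\kappa_y\,\kappa_b\,d\mu+C\|u\|_2\int\rho_x\,d\mu .
$$
\end{lemma}

\begin{proof}
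The set $J=\{\rho_x>\beta^{-1}\|\rho_x\|_1\}$ has measure at most $\beta$. By
\eqref{rip} there is an operator $S$ on $L_2^d$, with $\|S\|\le4/\sqrt\delta$, such that
$SPf=f$ for all $f$ supported in $J$. Let $x'=x1_{(\Omega\setminus J)\times\Omega}$, so that
$\|x'\|_2\le\beta^{-1}\|\rho_x\|_1$. The operator $\Id-S^{(1)}P^{(1)}$ annihilates $x-x'$,
and $P^{(1)}x=P^{(2)}y$. Hence
$$
x=P^{(2)}S^{(1)}y+(\Id-S^{(1)}P^{(1)})x' .
$$
Since $P^{(2)}b=b$, we obtain
$$
\langle b,v\rangle=\langle b,x\rangle
=\langle b,S^{(1)}y\rangle+\langle b,(\Id-S^{(1)}P^{(1)})x'\rangle .
$$
The Cauchy--Schwarz inequality in each column bounds the first term by
$\|S\|\int\kappa_y\kappa_b\,d\mu$. The second is at most $(1+\|S\|)\|u\|_2\|x'\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume that \eqref{lust} holds for $Y$. We represent the functionals $v_j$ by functions
on $\Omega\times\Omega$ and define $x_j,y_j,b_j$ from $u_j,v_j$ as in Lemma \ref{L4}. Then
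\begin{equation}\label{trace}
\delta(1-\delta)d^2=\operatorname{tr}(\Pi|_Y)=\sum_j\langle b_j,v_j\rangle .
\end{equation}
We test \eqref{lust} on two pairs of independent random elements $z,\xi$.

For a subspace $B$ of $L_2^D$, let $G_B$ be the sum of an orthonormal basis of $B$ with
independent standard Gaussian coefficients. Its value at each point has variance at most
$D$. Thus
$$
\E|\langle G_B,f\rangle|=\sqrt{2/\pi}\,\|P_Bf\|_2,\qquad
\E\|G_B\|_p\le\E\|G_B\|_q\le\gamma\sqrt D .
$$
Let $e_t=d\,1_{\{t\}}$, so that $\langle f,e_t\rangle=f(t)$, $\|e_t\|_p=d^{1/q}$ and
$\|e_t\|_2=\sqrt d$.

First, fix $t\in\Omega$ and take $z=G_A\otimes e_t\in Y$ and $\xi=G_{A^\perp}\otimes Pe_t$. Then
$$
\E|\langle z,v_j\rangle|=\sqrt{2/\pi}\,\kappa_{y_j}(t),\qquad
\E|\langle u_j,\xi\rangle|=\sqrt{2/\pi}\,\kappa_{b_j}(t),
$$
and $\E\|z\|_p\le\gamma d^{1/2+1/q}=\gamma d^{1-\theta}$. The function $\xi$ is orthogonal to $\cC$, and
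$$
|\langle r,\xi\rangle|\le\sqrt d\,\|G_{A^\perp}\|_q\|\rho_r\|_p,\qquad r\in\cR .
$$
By \eqref{rows} and Lemma \ref{L3}, $\E\|\xi\|_{Y^*}\le Cd$. Taking expectations in
\eqref{lust} we get
\begin{equation}\label{test1}
\sum_j\kappa_{y_j}(t)\,\kappa_{b_j}(t)\le C\lambda d^{2-\theta},\qquad t\in\Omega .
\end{equation}

Second, fix $s\in\Omega$ and take $z=e_s\otimes G_A\in Y$ and $\xi=G_B$, where $B$ is the whole of
$L_2(\Omega\times\Omega)$. Again $\E\|z\|_p\le\gamma d^{1-\theta}$, and
$\E\|\xi\|_{Y^*}\le\E\|\xi\|_q\le\gamma d$. This time we get
\begin{equation}\label{test2}
\sum_j\rho_{x_j}(s)\,\|u_j\|_2\le C\lambda d^{2-\theta},\qquad s\in\Omega .
\end{equation}

Integrate \eqref{test1} and \eqref{test2} and combine them with Lemma \ref{L4} and
\eqref{trace}. We find $d^2\le C\lambda d^{2-\theta}$, that is, $\chi(Y)\ge C^{-1}d^\theta$.
In view of \eqref{dist}, the spaces $Y$ have the properties required of the $X_n$ for the
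exponent $p$, and their duals have them for the exponent $q$. The last assertion of the
theorem follows, because $\ell_p$ is an $\ell_p$-sum of copies of itself and each $X_n$ is
$1$-complemented in the sum.
\end{proof}

\section{The infinite dimensional case}\label{S4}

Now $n$ runs over the integers $n\ge n_0$, with $n_0$ large, and $\Omega_n$ has $d_n=2^{n+N}$ points.
Lemma \ref{L1} provides $(K,\ep_0)$-flat subspaces $A_n\subset L_2(\Omega_n)$ of dimension
$\delta d_n=3\cdot2^n$. Each $A_n$ has an orthonormal basis $\Phi_n$ with
\begin{equation}\label{basis}
\sum_{\varphi\in\Phi_n}\|\varphi\|_q^2\le\gamma^2d_n .
\end{equation}
Indeed, for a uniformly distributed orthonormal basis the mean of the left hand side is
$\E\|G\|_q^2$, where $G$ is a standard Gaussian vector of $A_n$. The value of $G$ at each point has
variance at most $d_n$, so $\E\|G\|_q^2\le(\E\|G\|_q^q)^{2/q}\le\gamma^2d_n$.

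Split $\Phi_n$ into $2^n$ triples and select one vector at random from each triple. Call
the selected vectors $b_{n,l}$, $1\le l\le2^n$, and the remaining ones $a_{n,l}$,
$1\le l\le2^{n+1}$. Choose also random signs $\ep_{n,l}$, $1\le l\le 2^{n+1}$. All these choices are
uniform and independent. Put
$$
h_{n,l}=\frac{a_{n,l}+\ep_{n,l}\,b_{n+1,l}}{\sqrt2},\qquad
g_{n,l}=\frac{a_{n,l}-\ep_{n,l}\,b_{n+1,l}}{\sqrt2},\qquad 1\le l\le2^{n+1}.
$$
Taken together, for all $n$ and $l$, these vectors form an orthonormal system. Let $H_n$ be
the span of the $h_{n,l}$, $1\le l\le2^{n+1}$. We are in the setting of Section \ref{S2}, and we let $Y$ be
the space defined there. Every $g_{n,l}$ is orthogonal to $H$, and therefore
\begin{equation}\label{kill}
\langle z,\,g_{n,l}\otimes g_{m,j}\rangle=0\qquad\text{for all } z\in Y\text{ and all }n,l,m,j.
\end{equation}

For $D\in\cF\otimes\cF$, let $\|D\|_\pi$ be the infimum of $\sum_l\|u_l\|_p\|v_l\|_q$ over
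the finite representations $D=\sum_lu_l\otimes v_l$ with $u_l,v_l\in\cF$. We shall need
the tensors
\begin{align*}
D^a_n&=2^{-n-1}\sum_la_{n,l}\otimes a_{n,l}, &
S_n&=2^{-n-1}\sum_l\ep_{n,l}\,a_{n,l}\otimes b_{n+1,l},\\
D^b_n&=2^{-n}\sum_lb_{n,l}\otimes b_{n,l}, &
S'_n&=2^{-n-1}\sum_l\ep_{n,l}\,b_{n+1,l}\otimes a_{n,l}.
\end{align*}
The following is a version of Davie's estimate \cite{Da}.

\begin{lemma}\label{L5}
Almost surely,
$$
\sum_n\bigl(\|D^a_n-D^b_n\|_\pi+\|S_n\|_\pi+\|S'_n\|_\pi\bigr)<\infty .
$$
\end{lemma}

\begin{proof}
Consider a finite sum $D=\sum_l\eta_l\,u_l\otimes v_l$, where the $u_l$ are unit vectors of
$L_2(\Omega_m)$, the $v_l$ are in $\cF$, and the $\eta_l$ are independent random variables of
mean zero with $|\eta_l|\le2$. From $D=\sum_{s\in\Omega_m}1_{\{s\}}\otimes D(s,\cdot)$ we get
$$
\|D\|_\pi\le d_m^{1/q}\int_{\Omega_m}\|D(s,\cdot)\|_q\,d\mu(s).
$$
Since $L_q$ has type $2$, $\E\|D(s,\cdot)\|_q^2\le C\sum_lu_l(s)^2\|v_l\|_q^2$. Hence
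\begin{equation}\label{random}
\E\|D\|_\pi\le Cd_m^{1/q}\Bigl(\sum_l\|v_l\|_q^2\Bigr)^{1/2}.
\end{equation}
Conditionally on the selections, \eqref{random} applies to $2^{n+1}S_n$ and to
$2^{n+1}S'_n$. Moreover,
$$
2^{n+1}(D^a_n-D^b_n)=\sum_{\varphi\in\Phi_n}\eta_\varphi\,\varphi\otimes\varphi ,
$$
where $\eta_\varphi=-2$ if $\varphi$ is selected and $\eta_\varphi=1$ otherwise. These
coefficients have mean zero. Separating the first, second and third members of the triples
we obtain three sums to which \eqref{random} applies. By \eqref{basis}, the mean of the
$n$-th term of the series is at most $C2^{-n}2^{n/q}2^{n/2}=C2^{-\theta n}$, and the lemma
follows.
\end{proof}

We fix a choice for which the series in Lemma \ref{L5} converges.

\begin{lemma}\label{L6}
There are $z_i\in Y$ and $\xi_i\in Y^*$, with $\sum_i\|z_i\|\,\|\xi_i\|<\infty$, such that
the functional
$$
\tau(U)=\sum_i\xi_i(Uz_i),
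$$
defined on the bounded operators $U$ on $Y$, satisfies $\tau(\Id)=1$ and vanishes on the
compact operators.
\end{lemma}

\begin{proof}
Let $\mathcal Z=Y_0\otimes(\cF\otimes\cF)$ be the algebraic tensor product, with the
projective norm
$$
\|w\|_{\mathcal Z}=\inf\Bigl\{\sum_i\|z_i\|_p\|\xi_i\|_q:\ w=\sum_iz_i\otimes\xi_i,\
z_i\in Y_0,\ \xi_i\in\cF\otimes\cF\Bigr\}.
$$
An element $w=\sum_iz_i\otimes\xi_i$ acts on the operators on $Y$ by
$w(U)=\sum_i\langle Uz_i,\xi_i\rangle$. For $D=\sum_lu_l\otimes v_l$ and
$D'=\sum_ju'_j\otimes v'_j$ in $\cF\otimes\cF$ define
$$
[D,D']=\sum_{l,j}(u_l\otimes u'_j)\otimes(v_l\otimes v'_j).
$$
This is bilinear in $D$ and $D'$. It belongs to $\mathcal Z$ as soon as all the $u_l$, or all
the $u'_j$, are in $H$.

Set
\begin{gather*}
E_n=2^{-n-1}\sum_lh_{n,l}\otimes h_{n,l},\qquad
F_n=2^{-n-1}\sum_lg_{n,l}\otimes g_{n,l},\\
V_n=2^{-n-1}\sum_lh_{n,l}\otimes g_{n,l}.
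\end{gather*}
By \eqref{basis} and the Cauchy--Schwarz inequality,
\begin{equation}\label{size}
\|h_{n,l}\|_p\le\sqrt2,\qquad 2^{-n-1}\sum_l\bigl(\|h_{n,l}\|_q+\|g_{n,l}\|_q\bigr)\le C .
\end{equation}
Hence, if $D'$ is one of the $E_n$ or $V_n$ and $D\in\cF\otimes\cF$ is arbitrary,
\begin{equation}\label{mixed}
\|[D,D']\|_{\mathcal Z}+\|[D',D]\|_{\mathcal Z}\le C\|D\|_\pi .
\end{equation}
By \eqref{kill}, for every operator $U$ on $Y$,
\begin{equation}\label{zero}
[V_m,F_n](U)=[F_n,V_m](U)=0\qquad\text{for all }m,n .
\end{equation}
Expanding $h_{n,l}$ and $g_{n,l}$ we find
$$
E_n-F_n=S_n+S'_n,\qquad E_n+V_n=D^a_n+S'_n,\qquad E_n-V_n=D^b_{n+1}+S_n .
$$
It follows that $E_{n+1}-E_n=Z_n-W_n$, where
$$
Z_n=D^a_{n+1}-D^b_{n+1}+S'_{n+1}-S_n,\qquad W_n=V_n+V_{n+1},
$$
and Lemma \ref{L5} gives
\begin{equation}\label{summable}
\sum_n\bigl(\|Z_n\|_\pi+\|E_n-F_n\|_\pi\bigr)<\infty .
\end{equation}

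Consider the averaged traces
$$
\tau_n(U)=[E_n,E_n](U)
=4^{-n-1}\sum_{l,j}\bigl\langle U(h_{n,l}\otimes h_{n,j}),\,h_{n,l}\otimes h_{n,j}\bigr\rangle .
$$
By bilinearity,
$$
[E_{n+1},E_{n+1}]-[E_n,E_n]=[Z_n-W_n,E_{n+1}]+[E_n,Z_n-W_n].
$$
We have no smallness for $W_n$, but \eqref{zero} allows us to subtract $F_{n+1}$ or $F_n$
from the tensor with which it is paired. Thus $\tau_{n+1}(U)-\tau_n(U)=w_n(U)$, where
$$
w_n=[Z_n,E_{n+1}]+[E_n,Z_n]-[W_n,E_{n+1}-F_{n+1}]-[E_n-F_n,W_n].
$$
By \eqref{mixed} and \eqref{summable}, $\sum_n\|w_n\|_{\mathcal Z}<\infty$. Therefore
$$
\tau(U):=\lim_n\tau_n(U)=\tau_{n_0}(U)+\sum_nw_n(U)
$$
exists and has the required form.

The $h_{n,l}$ are unit vectors of $L_2$, so $\tau_n(\Id)=1$ for all $n$. By \eqref{size},
$$
|\tau_n(U)|\le C\max_{l,j}\|U(h_{n,l}\otimes h_{n,j})\|_p .
$$
For any choice of indices $l_n,j_n$, the sequence $h_{n,l_n}\otimes h_{n,j_n}$ is bounded in
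$L_p(\Omega\times\Omega)$ and its supports leave every finite set. So it tends weakly to
zero. If $U$ is compact, the maximum above tends to zero, and $\tau(U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Rescale the vectors in Lemma \ref{L6} so that $z_i\to0$ and $\sum_i\|\xi_i\|\le1$. For
every compact operator $U$ on $Y$,
$$
1=\tau(\Id-U)\le\sup_i\|z_i-Uz_i\| .
$$
The set $\{z_i\}\cup\{0\}$ is compact, so $Y$ fails the compact approximation property.
If we rescale instead so that $\xi_i\to0$ and $\sum_i\|z_i\|\le1$, we get
$\sup_i\|\xi_i-U^*\xi_i\|\ge1$. As $Y$ is reflexive, every compact operator on $Y^*$ is of
the form $U^*$ with $U$ compact. Hence $Y^*$ fails the property too.

By Lemma \ref{L3}, the operator
$$
T:\overline{\cR}\oplus_p\overline{\cC}\longrightarrow L_p(\Omega\times\Omega),\qquad T(r,c)=r+c,
$$
has range $Y$. Its target is isometric to $\ell_p$. Its domain is isomorphic to an infinite
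$\ell_p$-sum of finite dimensional Hilbert spaces, and every such sum is isomorphic to
$\ell_p$ \cite{P}. So we may regard $T$ as an operator on $\ell_p$.

The kernel of $T$ is isomorphic to $\overline{\cR}\cap\overline{\cC}$. If $z$ is in this
intersection, then $z^{n,m}\in A_n\otimes A_m$ and $z=\sum_{n,m}P_n^{(1)}P_m^{(2)}z$ pointwise.
Applying \eqref{kashin} in each variable, with Minkowski's integral inequality in between, we get
$\|z^{n,m}\|_2\le4K^2\|z^{n,m}\|_p$. Each $H_n\otimes H_m$ lives on four of the sets
$\Omega_{n'}\times\Omega_{m'}$, and each of these sets meets the supports of at most four of
the $H_n\otimes H_m$. Consequently
$$
\frac14\|z\|_p\le\Bigl(\sum_{n,m}\|P_n^{(1)}P_m^{(2)}z\|_2^p\Bigr)^{1/p}\le16K^2\|z\|_p .
$$
The intersection contains every $H_n\otimes H_m$, so it is isomorphic to the $\ell_p$-sum of
these Hilbert spaces, and hence to $\ell_p$. This proves the theorem for exponents smaller than $2$.

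Finally, the adjoint $T^*$ acts on $\ell_q$. Its range is closed and isomorphic to $Y^*$, and
$\ell_q/T^*(\ell_q)$ is isomorphic to $(\ker T)^*$, that is, to $\ell_q$. Since $q$ takes all
values in $(2,\infty)$, the proof is complete.
\end{proof}

\end{document}
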